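\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\title{Invariant tori, subharmonicity, and Weyl laws for non-selfadjoint operators in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\T}{{\bf T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{{\cal O}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cJ}{{\cal J}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}_h}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Remark}{\medskip\noindent{\it Remark}. }

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}{\par\medskip\noindent{\em Proof:}}{\hfill$\Box$\par\medskip}

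\begin{document}
\maketitle

\begin{abstract}
We consider $P+i\eps Q$, where $P$ and $Q$ are selfadjoint $h$-differential operators on a compact manifold of any dimension. When the classical flow of $P$ is completely integrable and non-degenerate, or consists of KAM tori and an ergodic remainder, we prove that the imaginary parts of the eigenvalues obey the Weyl law given by the time averages of the symbol of $Q$. The law holds for $h^N\le\eps=o(1)$ if the coefficients are analytic, and for $h^N\le \eps=\cO(h\log(1/h))$ if they are smooth, outside a set of $\eps$ whose total logarithmic measure tends to $0$. For an arbitrary flow we show that this Weyl law is equivalent to a property of the eigenfunctions of the selfadjoint operator $P$.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

This paper is concerned with the eigenvalues of $P+i\eps Q$, where $P$ and $Q$ are selfadjoint semiclassical operators and $\eps$ is small. Their real parts follow the ordinary Weyl law \cite{MaMa}, \cite{Sj00}. Their imaginary parts, divided by $\eps$, are expected to be distributed like the long time averages of the symbol of $Q$ along the Hamilton flow of $P$. Our purpose is to prove this for most $\eps$, for integrable and mixed systems in every dimension, and to decide exactly when such a law holds for a general flow.

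For the damped wave equation, where $\eps=h$, Sj\"ostrand \cite{Sj00} showed that most imaginary parts lie asymptotically between the essential bounds of the time averages. This settles the ergodic case, where Anantharaman \cite{An} estimated the number of exceptions in negative curvature. Asch and Lebeau \cite{AsLe} computed the distribution in a radially symmetric geometry, and periodic flows can be treated by averaging, see \cite{HiSj04}. For integrable flows the theory is due to Hitrik, Sj\"ostrand and V\~u Ng\d{o}c, and it concerns analytic operators in dimension 2. In \cite{HiSjVu} the eigenvalues are computed near a level of $\Im z/\eps$ that is reached only by Diophantine tori. The paper \cite{HiSj08}, which is our starting point, allows rational tori at the same level. The resolvent may then grow exponentially and has to be beaten by a tunneling estimate, which leads to the restriction $\eps\le h^{2/3+\delta}$; see also \cite{HiSj18}. The result closest to ours is the Weyl law of \cite{HiSj12}. It counts the eigenvalues between two levels that are reached by Diophantine tori and by no other invariant set, for $h^N\le\eps\le h^\delta$. The tori serve there as barriers in the energy surface, which they no longer separate when the dimension exceeds 2.

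We shall estimate neither tunneling nor the resolvent inside the spectral band. We regard $i\eps$ as a complex coupling constant, and use potential theory to transfer information from real coupling constants, for which the operator is selfadjoint.

\subsection{General assumptions}

Let $M$ be a compact Riemannian manifold of dimension $n$, without boundary. Let $P$ and $Q$ be formally selfadjoint operators on $L^2(M)$, each given in local coordinates by an expression
\begin{equation}\label{1.1}
\sum_{|\alpha|\le m}a_\alpha(x;h)(hD_x)^\alpha,\qquad a_\alpha(x;h)\sim\sum_{j\ge0}h^ja_{\alpha,j}(x)\ \hbox{ in }C^\infty ,
\end{equation}
where $m\ge2$. Their semiclassical principal symbols $p$ and $q$ are real, and we assume that $p(x,\xi)\ge|\xi|^m/C$ for $|\xi|\ge C$. We speak of the {\it analytic case} when $M$ and its metric are real analytic and the $a_\alpha$ are holomorphic and uniformly bounded in $h$-independent complex neighborhoods.

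A function $\eps_0(h)\ge h$ is called {\it admissible} if
\begin{equation}\label{1.2}
\eps_0(h)=\cO\Big(h\log\frac1h\Big),\qquad\hbox{or, in the analytic case, if}\quad \eps_0(h)\to0\ \hbox{ as }h\to0 .
\end{equation}
For $h$ and $\eps>0$ small, the operator $P+i\eps Q$ with domain $H^m(M)$ has discrete spectrum. We repeat its eigenvalues $z_j$ according to their algebraic multiplicities, and introduce the following measure on $\R^2_{E,v}$:
\begin{equation}\label{1.3}
\nu_{h,\eps}=(2\pi h)^n\sum_j\delta_{(\Re z_j,\ \Im z_j/\eps)} .
\end{equation}

\subsection{Time averages and invariant tori}

By Birkhoff's theorem, the limit
\begin{equation}\label{1.4}
q_\infty=\lim_{T\to\infty}\langle q\rangle_T,\qquad \langle q\rangle_T=\frac1T\int_0^Tq\circ\exp(tH_p)\,dt,
\end{equation}
exists almost everywhere and in $L^2_{\rm loc}(T^*M)$. Let $\nu_\infty$ be the image of the symplectic volume $dx\,d\xi$ under $(p,q_\infty)$.

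A {\it Diophantine family} is a set $\Lambda=\kappa(\T^n\times\Gamma)$ of the following kind. Here $\T^n=\R^n/2\pi\Z^n$, $\Gamma$ is a compact subset of an open ball $\Omega\subset\R^n$, and $\kappa$ is a smooth canonical diffeomorphism from $\T^n\times\Omega$ onto an open subset of $T^*M$. We require that $p\circ\kappa(\theta,I)-p_0(I)$ vanish to infinite order on $\T^n\times\Gamma$, for some real $p_0\in C_0^\infty(\Omega)$, and that $\omega=\nabla p_0$ satisfy, for some $\gamma,\tau>0$,
\begin{equation}\label{1.5}
|\omega(I)\cdot\ell|\ge\gamma|\ell|^{-\tau},\qquad I\in\Gamma,\quad 0\ne\ell\in\Z^n .
\end{equation}
This is the form in which invariant tori are supplied by the KAM theorem \cite{Pos}, \cite{Po}. On each torus of $\Lambda$, the function $q_\infty$ is the torus average of $q$.

We fix a countable union $\cK$ of Diophantine families, possibly empty. Suppose for instance that $p$ is completely integrable in $p^{-1}(J)$, for an open interval $J$, and that Kolmogorov's condition or the isoenergetic condition holds on almost every torus. Then almost every frequency vector is Diophantine, so we can choose $\cK$ of full measure in $p^{-1}(J)$.

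Finally we put $q_*=q_\infty$ on $\cK$. On $T^*M\setminus\cK$ we let $q_*$ be the function of $p$ for which $\int_{T^*M\setminus\cK}f(p)(q-q_*)\,dx\,d\xi=0$ for all $f\in C_0(\R)$. Here and below, $C_0$ denotes continuous functions of compact support.

\subsection{Statement of the main results}

For $\cE\subset(0,\infty)$ we write $|\cE|_{\log}=\int_{\cE}d\eps/\eps$. Let $J\subset\R$ be an open interval. We say that {\it the Weyl law holds over $J$ for most $\eps$} if, for every $N\ge1$ and every admissible $\eps_0$, there are sets $\cE_h$ with $|\cE_h|_{\log}\to0$ such that for all $f\in C_0(J\times\R)$,
\begin{equation}\label{1.6}
\sup_{\eps\in[h^N,\eps_0(h)]\setminus\cE_h}\Big|\int f\,d\nu_{h,\eps}-\int f\,d\nu_\infty\Big|\to0,\qquad h\to0 .
\end{equation}
For such $\eps$, the number of eigenvalues in $[E_1,E_2]+i\eps[v_1,v_2]$ is then
\begin{equation}\label{1.7}
\frac1{(2\pi h)^n}\Big({\rm vol}\,\{E_1\le p\le E_2,\ v_1\le q_\infty\le v_2\}+o(1)\Big),
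\end{equation}
provided that $[E_1,E_2]\subset J$ and that the boundary of $[E_1,E_2]\times[v_1,v_2]$ is $\nu_\infty$-negligible. The full range $[h^N,\eps_0(h)]$ has logarithmic measure at least $(N-1)\log(1/h)$, while $\cE_h$ occupies a vanishing fraction of every interval $[\eps,2\eps]$.

\begin{theo}\label{T1}
Assume that almost every point of $p^{-1}(J)$ belongs to $\cK$, as in the completely integrable case above. Then, for every $Q$, the Weyl law holds over $J$ for most $\eps$. More generally, it suffices that the flow be ergodic on the energy surfaces of $p^{-1}(J)\setminus\cK$, in the sense that every invariant measurable function on this set is almost everywhere a function of $p$.
\end{theo}

\Remark
There is no hypothesis on the rational tori, the singular leaves or the subprincipal symbols, and the levels $v_1$, $v_2$ may be reached by any number of rational tori. On the other hand, the results of \cite{HiSj08} and \cite{HiSj12} hold for every $\eps$ in their range and have explicit remainders, so they are not contained in ours. We do not know whether $\cE_h$ can be taken empty.

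\medskip
The next two results require no dynamical assumption. For $0\le\chi\in C_0(\R)$ and $\lambda\in\R$ put
\begin{equation}\label{1.8}
\begin{gathered}
W_h(\eps)=\int\chi(E)\,|v-\lambda|\,d\nu_{h,\eps},\\
W_\infty=\int\chi(p)\,|q_\infty-\lambda|\,dx\,d\xi,\qquad W_*=\int\chi(p)\,|q_*-\lambda|\,dx\,d\xi .
\end{gathered}
\end{equation}
Jensen's inequality gives $W_*\le W_\infty$.

\begin{theo}\label{T2}
There is an absolute constant $C_0$ such that for every admissible $\eps_0$, every $N\ge1$ and every $\delta>0$,
\begin{gather}
\limsup_{h\to0}\ \sup_{0<\eps\le\eps_0(h)}W_h(\eps)\le W_\infty,\label{1.9}\\
\limsup_{h\to0}\ \big|\{\eps\in[h^N,\eps_0(h)];\ W_h(\eps)<W_*-\delta\}\big|_{\log}\le C_0\,\frac{W_\infty-W_*}{\delta}.\label{1.10}
\end{gather}
\end{theo}

\Remark
If $V$ is the volume of $p^{-1}(\supp\chi)\setminus\cK$, then $W_\infty-W_*=\cO(V)$. For a nearly integrable system we thus get $W_h(\eps)=W_\infty+\cO(V^{1/2})+o(1)$ outside a set of logarithmic measure $\cO(V^{1/2})+o(1)$. The theorem is also informative when $\cK$ is small. If $q_\infty\ne\lambda$ on a subset of $\cK\cap\{\chi(p)>0\}$ of positive measure, then $W_*>0$. A positive proportion of the numbers $\Im z_j/\eps$ then stays away from $\lambda$, for all $\eps$ outside a set of bounded logarithmic measure.

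\medskip
Let $\varphi_j$ be an orthonormal basis of eigenfunctions of $P$, with eigenvalues $E_j$. We write $B_{ij}=(B\varphi_j|\varphi_i)$ for the matrix of an operator $B$.

\begin{theo}\label{T3}
The Weyl law holds over $J$ for most $\eps$ if and only if, for every $N\ge2$ and every $f\in C_0(J)$,
\begin{equation}\label{1.11}
\lim_{h\to0}\,(2\pi h)^n\sum_{|E_i-E_j|\le h^N}f(E_i)\,|Q_{ij}|^2=\int f(p)\,q_\infty^2\,dx\,d\xi .
\end{equation}
\end{theo}

\Remark
The sum in \eqref{1.11} measures the average of $e^{itP/h}Qe^{-itP/h}$ over times of order $h^{1-N}$. The condition says that the quantum evolution does not mix, in polynomial time, the regions where $q_\infty$ takes different values. It holds as soon as the diagonal terms alone produce the right hand side, which is what Percival's picture \cite{Pe} of eigenfunctions living on ergodic components predicts. It can fail, as an example in section 7 shows.

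\medskip
Section 2 outlines the argument. Section 3 introduces a subharmonic function of the coupling constant, and sections 4 and 5 bound it from above and from below. The theorems are proved in section 6 and applied to the Laplacian in section 7. The appendix contains the only estimate in which analyticity of the coefficients is used.

\section{Outline of the proof}

Let us pretend that $P$ and $Q$ are Hermitian matrices, and let $\zeta_j(w)$ be the eigenvalues of $P+w(Q-\lambda)$. The function
$$
u(w)=(2\pi h)^n\sum_j|\Im\zeta_j(w)|
$$
is subharmonic and vanishes on the real axis. The quantity to be computed is $u(i\eps)/\eps$.

Averaging along the classical flow, as in \cite{Sj00} and \cite{An}, gives the upper bound $u(w)\le(W_\infty+o(1))\Im w$. We take the exponential weight proportional to $\Im w$, so that the bound remains valid all the way down to the real axis. The difference of the two sides is then a nonnegative superharmonic function. By a quantitative form of Hopf's lemma, it is small on most of the imaginary axis as soon as its normal derivative is small at a single real point $x$.

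The normal derivative of $u$ at $x$ is the sum of the speeds of the eigenvalues of the selfadjoint family $P+x(Q-\lambda)$. We bound it from below, for a suitable $x\in[0,h^N]$, by $(2\pi h)^n\,|{\rm tr}\,B(Q-\lambda)|$, where $B$ is any contraction commuting with $P$ up to a high power of $h$. Quasimodes on Diophantine tori provide such operators $B$, and so does \eqref{1.11}. The rational tori never have to be examined.

Several of these ideas have precedents. Plurisubharmonic dependence on a coupling constant was used by Christiansen \cite{Ch} to obtain lower bounds for resonances. Lemma \ref{hopf} is a quantitative relative of the Ahlfors--Heins theorem \cite{AhHe}. Eigenvalue velocities were related to the localization of eigenfunctions in \cite{AsKn}, \cite{Ha}, \cite{Go} and \cite{GoHa}.

\section{A subharmonic function of the coupling constant}

\subsection{Trace class preliminaries}

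We use the semiclassical calculus on $M$ as in \cite{Zw}, with $\Psi^r$ denoting the operators of order $r$. For the inequalities of H\"older and Weyl in Schatten classes, and for determinants, we refer to \cite{GoKr}. Put
$$
\Tr A=(2\pi h)^n\,{\rm tr}\,A,\qquad |A|_1=(2\pi h)^n\|A\|_{\rm tr},\qquad |A|_2=(2\pi h)^{n/2}\|A\|_{\rm HS}.
$$
The nonzero eigenvalues $\mu_j$ of a trace class operator $A$ are of the form $(Ae_j|e_j)$ for an orthonormal Schur system $e_j$. With $\Im A=(A-A^*)/2i$, it follows that
\begin{equation}\label{schur}
(2\pi h)^n\sum|\Im\mu_j|\le|\Im A|_1,\qquad (2\pi h)^n\sum|\Im\mu_j|^2\le|\Im A|_2^2 .
\end{equation}

\begin{lemma}\label{norms}
Let $r>n$ and $A\in\Op(a)+h\Psi^{-r}$, where $a$ is a real symbol of order $-r$, independent of $h$. Then $\Tr A\to\int a$, $|A|_2^2\to\int a^2$ and $|A|_1\to\int|a|$.
\end{lemma}

\begin{proof}
The first two limits are standard. Testing $A$ against $\Op(b)$, with $b\in C_0^\infty$ and $|b|\le1$, gives $\liminf|A|_1\ge\int|a|$. For $\delta>0$, define positive symbols $b_\pm$ of order $-r/2$ by
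$$
2b_\pm^2=(a^2+\delta^2\langle\xi\rangle^{-2r})^{1/2}\pm a .
$$
Modulo $h\Psi^{-r}$ we have $A=\Op(b_+)^*\Op(b_+)-\Op(b_-)^*\Op(b_-)$. Hence $\limsup|A|_1\le\int(b_+^2+b_-^2)$, and we let $\delta\to0$.
\end{proof}

After adding a constant to $P$, we may assume that $p\ge2$ and $P\ge2$. Then $P^{-1}\in\Psi^{-m}$ and $\Tr P^{-n}=\cO(1)$. The operators $QP^{-1}$, $P^{-1}Q$ and $P^{-1/2}QP^{-1/2}$ are uniformly bounded, and $|q|,|q_\infty|,|q_*|\le Cp$. H\"older's inequality gives the following rule.

\medskip
\noindent(H) {\it A product of uniformly bounded operators and of $n+1$ factors $P^{-1}$ is $\cO(1)$ in the norm $|\cdot|_1$. It is $\cO(E^{-1/(n+1)})$ if one of these factors is replaced by $P^{-1}1_{(E,\infty)}(P)$.}

\medskip
Put $H(w)=P+wQ$ for complex $|w|<w_0$. Here $w_0>0$ is fixed so small that $\|wQP^{-1}\|\le1/2$, and that $H(w)\ge1$ for real $w$. Let $\zeta_j(w)$ be the eigenvalues of $H(w)$, ordered by modulus, so that $z_j=\zeta_j(i\eps)$. Weyl's inequality and the numerical range give
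\begin{equation}\label{apriori}
(2\pi h)^n\sum|\zeta_j(w)|^{-n}=\cO(1),\qquad \Re z_j\ge2,\qquad|\Im z_j|\le C\eps\Re z_j .
\end{equation}

A {\it rational weight} is a function $\chi(E)=E^{-n-2}\varpi(1/E)$, where $\varpi$ is a real polynomial, strictly positive on $[0,1]$. Given $0\le\chi_0\in C_0(\R)$ and $\delta'>0$, the Weierstrass theorem provides a rational weight with
\begin{equation}\label{approx}
|\chi(E)-\chi_0(E)|\le\delta'E^{-n-2},\qquad E\ge1 .
\end{equation}
By \eqref{apriori}, passing from $\chi_0$ to $\chi$ changes each quantity in \eqref{1.8} by $\cO(\delta')$, uniformly in $h$ and $\eps$. It is therefore enough to prove Theorem \ref{T2} for rational weights. Replacing $Q$ by $Q-\lambda$, we may also take $\lambda=0$. {\it Until the end of section 5, $\chi$ is a rational weight and $\lambda=0$.}

Let $F(z)=\sum_{l\ge n+1}c_lz^{-l}$ be the polynomial in $1/z$ with $F'=-\chi$. It is positive and strictly decreasing on $[1,\infty)$. For a selfadjoint $S\in\Psi^m$ with principal symbol $s$, put
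\begin{equation}\label{Schi}
S^\chi=\sum_lc_l\sum_{k=1}^lP^{-k}SP^{-(l+1-k)} .
\end{equation}
This is a selfadjoint element of $\Psi^{-(n+1)m}$ with principal symbol $\chi(p)s$. Its matrix is that of $S$ multiplied by the divided differences of $-F$, so that
\begin{equation}\label{entries}
Q^\chi_{ij}=\big(\chi(E_i)+\cO(|E_i-E_j|)\big)Q_{ij}.
\end{equation}
The operator $A(w)=F(H(w))$ is a holomorphic function of $w$ with values in the trace class. The resolvent identity and (H) give
\begin{equation}\label{expansion}
A(w)=A(0)-wQ^\chi+\cO(|w|^2),\qquad|Q^\chi1_{(E,\infty)}(P)|_1=\cO(E^{-1/(n+1)}).
\end{equation}
The first estimate holds in the operator norm and in $|\cdot|_1$, hence also in $|\cdot|_2$.

\subsection{The function $u_h$}

We shall study
\begin{equation}\label{u}
u_h(w)=(2\pi h)^n\sum_j|\Im F(\zeta_j(w))| .
\end{equation}
For every complex $\mu$,
$$
\int_0^\infty\log|1-s^2\mu^2|\,\frac{ds}{s^2}=\pi|\Im\mu| .
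$$
By scaling, the integral of the absolute value is $\cO(|\mu|)$, and the integral converges uniformly for bounded $\mu$. For fixed $h$, \eqref{apriori} gives $F(\zeta_j(w))=\cO(j^{-1-1/n})$, uniformly in $w$. Summing over $j$, we get
$$
u_h(w)=\lim_{R\to\infty}\frac{(2\pi h)^n}{\pi}\int_{1/R}^R\log\big|\det(1-s^2A(w)^2)\big|\,\frac{ds}{s^2},
$$
uniformly in $w$. Thus $u_h$ is subharmonic.

On the imaginary axis, Taylor's formula and \eqref{apriori} give
\begin{equation}\label{taylor}
\Im F(z_j)=-\chi(\Re z_j)\Im z_j+\cO\big(\eps^2(\Re z_j)^{-n-1}\big),
\end{equation}
and hence $u_h(i\eps)=\eps W_h(\eps)+\cO(\eps^2)$.

On the real axis we use Rellich's theorem \cite[Chapter VII, \S3]{Ka}. The eigenvalues of $H(x)$, $-w_0<x<w_0$, can be enumerated by real analytic functions $E_j(x)$. Any finite number of them extend holomorphically near a given $x$, and the extensions are eigenvalues of $H(w)$, counted with multiplicity. We keep only these terms in \eqref{u}, let $w=x+iy$ tend to $x$, and then let the number of terms increase. This gives the last assertion of the following proposition.

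\begin{prop}\label{sub}
The function $u_h$ is subharmonic for $|w|<w_0$, and $u_h(i\eps)/\eps=W_h(\eps)+\cO(\eps)$ uniformly in $h$. For real $x$,
\begin{equation}\label{D}
\liminf_{y\downarrow0}\frac{u_h(x+iy)}{y}\ge D_h(x):=(2\pi h)^n\sum_j\Big|\frac{d}{dx}F(E_j(x))\Big| .
\end{equation}
\end{prop}

\subsection{A quantitative Hopf lemma}

\begin{lemma}\label{hopf}
There is an absolute constant $C_0$ with the following property. Let $u$ be subharmonic in $\{\Im w>0,\ |w|<2R\}$, with $0\le u(w)\le\beta\Im w$. Let $x\in\R$ and $|x|\le r<R$, and assume that $\liminf_{y\downarrow0}u(x+iy)/y\ge\alpha$. Then
\begin{equation}\label{hopfineq}
\int_{|x|}^r\Big(\alpha-\frac{u(iy)}{y}\Big)_+\frac{dy}{y}\le C_0(\beta'-\alpha),\qquad\beta'=\frac{\beta}{1-r^2/R^2}.
\end{equation}
\end{lemma}

\begin{proof}
In the upper half-plane, the harmonic function $v(w)=\beta'\Im(w+r^2/w)$ is $\le0$ for $|w|\le r$ and equals $\beta\Im w$ for $|w|=R$. Put $\widetilde u=\max(u,v)$ for $|w|<R$ and $\widetilde u=v$ for $|w|\ge R$. Then $\widetilde u$ is subharmonic in the whole upper half-plane, it equals $u$ for $|w|\le r$, and $0\le\widetilde u\le\beta'\Im w$.

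A harmonic function between $0$ and $\beta'\Im w$ is a multiple of $\Im w$. The Riesz decomposition theorem \cite{ArGa} therefore gives $c\ge0$ and a positive measure $\mu$ such that
$$
\beta'\Im w-\widetilde u(w)=c\Im w+\int G(w,\zeta)\,d\mu(\zeta),
$$
where
$$
G(w,\zeta)=\frac12\log\Big(1+\frac{4\Im w\,\Im\zeta}{|w-\zeta|^2}\Big).
$$
Let $k(\zeta)=2\Im\zeta/|\zeta-x|^2$. Taking $w=x+iy$, dividing by $y$ and using Fatou's lemma, we get $c+\int k\,d\mu\le\beta'-\alpha$. Consequently, for $0<y\le r$,
$$
\alpha-\frac{u(iy)}y\le\int\Big(\frac{G(iy,\zeta)}{y}-k(\zeta)\Big)\,d\mu(\zeta),
$$
and it remains to check that
\begin{equation}\label{kernel}
\int_{|x|}^\infty\Big(\frac{G(iy,\zeta)}{y}-k(\zeta)\Big)_+\frac{dy}y\le C_0k(\zeta).
\end{equation}

Write $\eta=\Im\zeta$ and $\rho=|\zeta-x|\ge\eta$. If $|x|\le y\le\rho/4$, then $|iy-\zeta|\ge\rho-2y$, and
$$
\frac{G(iy,\zeta)}y\le\frac{2\eta}{(\rho-2y)^2}\le k(\zeta)\Big(1+\frac{12y}\rho\Big).
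$$
This range contributes at most $3k(\zeta)$ to \eqref{kernel}. For $y\ge\rho/4$ we use $|iy-\zeta|\ge|y-\eta|$ and substitute $y=\eta s$. The contribution is at most
$$
\frac1\eta\int_{\rho/4\eta}^\infty\log\Big|\frac{s+1}{s-1}\Big|\,\frac{ds}{s^2}\le\frac{C\eta}{\rho^2},
$$
since $\rho/4\eta\ge1/4$, and the integrand is locally integrable and $\cO(s^{-3})$ at infinity.
\end{proof}

\section{Averaging and the upper bound}

\begin{lemma}\label{conj}
Let $\eps_0$ be admissible, let $g_0\in C_0^\infty(T^*M)$ be real, and let $\delta>0$. There is a selfadjoint $G\in\Psi^{-4m}$, whose principal symbol $g$ satisfies $\sup|H_p(g-g_0)|\le\delta$, such that for $B=h^{-1}[P,G]$ and for $B=h^{-1}[Q,G]$,
\begin{equation}\label{conjest}
\|e^{-tG/h}Be^{tG/h}-B\|=\cO(|t|),\qquad|t|\le\eps_0(h).
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $\eps_0=\cO(h\log(1/h))$, and let $G$ be a selfadjoint quantization of $g_0$. Then $(h^{-1}{\rm ad}_G)^kB=\cO_k(1)$. By Taylor's formula of order $k$, the left hand side of \eqref{conjest} is $\cO_k(|t|+|t|^ke^{2|t|\,\|G\|/h})$. The exponential is bounded by a fixed power of $1/h$, so it suffices to take $k$ large.

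In the analytic case we take $G$ from Proposition \ref{app} and sum the Taylor series.
\end{proof}

Given $\delta>0$, we choose
$$
g_0=f(p)\int_0^T\Big(\frac tT-1\Big)\,q\circ\exp(tH_p)\,dt,\qquad f\in C_0^\infty(\R;[0,1]).
$$
An integration by parts gives $q-H_pg_0=f(p)\langle q\rangle_T+(1-f(p))q$. We take $f=1$ on a large interval, then $T$ large, and then apply Lemma \ref{conj} with a small enough error. In this way we achieve that $s=q-H_pg$ satisfies
\begin{equation}\label{4.2}
\int\chi(p)\,|s|\,dx\,d\xi\le W_\infty+\delta .
\end{equation}

Let $|w|\le\eps_0(h)$ and $t=\Im w>0$. For fixed $h$, the operator $e^{tG/h}$ is an isomorphism of $L^2$ and of $H^m$. Integrating \eqref{conjest}, we find that
$$
\widetilde H:=e^{-tG/h}H(w)e^{tG/h}=P+(\Re w)Q+itS+\cO(t|w|),
$$
where the remainder is estimated in the operator norm on $L^2$. Here $S=Q-ih^{-1}[P,G]$ is formally selfadjoint, with principal symbol $s$. It follows that $\widetilde H^{-1}$ and $(\widetilde H^*)^{-1}$ are of the form $P^{-1}(1+\cO(|w|))$, and that
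$$
(\widetilde H^*-\widetilde H)(\widetilde H^*)^{-1}=-2itSP^{-1}+\cO(t|w|).
$$
We insert this into the identity
$$
F(\widetilde H)-F(\widetilde H)^*=\sum_lc_l\sum_{k=1}^l\widetilde H^{-k}(\widetilde H^*-\widetilde H)(\widetilde H^*)^{-(l+1-k)} .
$$
By (H), we get $|\Im F(\widetilde H)+tS^\chi|_1=\cO(t|w|)$. Since $F(\widetilde H)$ is similar to $A(w)$, \eqref{schur} yields $u_h(w)\le t(|S^\chi|_1+\cO(|w|))$. Lemma \ref{norms} and \eqref{4.2} show that $\lim|S^\chi|_1\le W_\infty+\delta$. As $\delta$ is arbitrary, we have proved the following result.

\begin{prop}\label{upper}
If $\eps_0$ is admissible, then $u_h(w)\le(W_\infty+o(1))\Im w$ as $h\to0$, uniformly for $|w|\le\eps_0(h)$, $\Im w>0$.
\end{prop}

Together with Proposition \ref{sub}, this proves \eqref{1.9}.

\section{Eigenvalue velocities and the lower bound}

We call an operator $B$ {\it conserved to order $K$} if
\begin{equation}\label{conserved}
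\|B\|\le1\qquad\hbox{and}\qquad|(E_i-E_j)B_{ij}|\le h^K\quad\hbox{for all }i,j .
\end{equation}
We shall bound $D_h(x)$ from below in terms of such operators. The choice $x=0$ need not work, because nearly degenerate eigenfunctions may be mixtures of states with different velocities. We first find a scale at which the near degeneracies form isolated clusters.

\begin{lemma}\label{cluster}
Let $a_1,\dots,a_{n_0}\in\R$, $t_0>0$, $L\ge3$, and let $L_1\ge1$ be an integer. There is $t\in[t_0L^{-2L_1},t_0L^{-2}]$ with the following property. After discarding at most $n_0\log_2(n_0)/L_1$ indices, the remaining $a_j$ split into clusters of diameter $\le2t$, at mutual distances $>(L^2-1)t$.
\end{lemma}

\begin{proof}
Let $N_j(t)=\#\{i;\,|a_i-a_j|\le t\}$ and $t_l=t_0L^{-2l}$. By telescoping,
$$
\sum_{l=1}^{L_1}\sum_j\log_2\frac{N_j(t_{l-1})}{N_j(t_l)}\le n_0\log_2n_0 .
$$
All terms are nonnegative. So for some $t=t_l$ we have $N_j(L^2t)<2N_j(t)$ for all but at most $n_0\log_2(n_0)/L_1$ indices, which we discard.

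Suppose that two remaining indices satisfy $2t<|a_i-a_j|\le(L^2-1)t$. Then
$$
N_i(t)+N_j(t)\le\min\big(N_i(L^2t),N_j(L^2t)\big)<2\min\big(N_i(t),N_j(t)\big),
$$
which is impossible. Since $4\le L^2-1$, the relation $|a_i-a_j|\le2t$ is therefore an equivalence relation on the remaining indices. Its classes are the clusters.
\end{proof}

Fix $N\ge1$ and two large numbers $E$ and $L$. We apply the lemma to the numbers $a_j=F(E_j)$ with $E_j\le E$, so that $n_0=\cO_E(h^{-n})$. We take $t_0=h^N$ and $L_1=\lceil L\log(1/h)\rceil$. Then $\cO_E(h^{-n}/L)$ indices are discarded, and for small $h$ we have $t\ge h^{K_0}$, where $K_0$ depends only on $N$ and $L$.

For each cluster $c$, let $a_c$ be one of its elements and let $\Pi_c$ be the orthogonal projection onto the span of the corresponding $\varphi_j$. Put
$$
\Pi=\sum_c\Pi_c,\qquad V=\Pi Q^\chi\Pi,\qquad x_1=Lt\le h^N,
$$
$$
T_0=\sum_ca_c\Pi_c+(1-\Pi)A(0),\qquad T_1=T_0-x_1V .
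$$
Let $\eta$ stand for any quantity of the form $\cO(E^{-1/(n+1)})+\cO_E(1/L)+o(1)$, where $o(1)$ refers to $h\to0$ with $E$ and $L$ fixed. By \eqref{expansion} and the bound on the number of discarded indices, $|Q^\chi-V|_1\le2|Q^\chi(1-\Pi)|_1\le\eta$. Also $|A(0)-T_0|_1=\cO_E(t)$. Using \eqref{expansion} again, we get
\begin{equation}\label{5.2}
|Q^\chi-V|_1\le\eta,\qquad|A(0)-T_0|_1+|A(x_1)-T_1|_1\le x_1\eta .
\end{equation}

For a nonnegative trace class operator $T$, let $n_T(s)$ be the number of its eigenvalues $>s$, and put
$$
d(T,T')=(2\pi h)^n\int_0^\infty|n_T(s)-n_{T'}(s)|\,ds .
$$
For any enumerations $\mu_j$, $\mu_j'$ of the eigenvalues we have $d(T,T')\le(2\pi h)^n\sum|\mu_j-\mu_j'|$, with equality for the decreasing ones. Lidskii's inequality \cite[Chapter II, \S6]{Ka}, extended to the trace class by finite rank approximation, says that $d(T,T')\le|T-T'|_1$. The four operators in the second estimate of \eqref{5.2} are nonnegative for small $h$, and so
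\begin{equation}\label{5.3}
\int_0^{x_1}D_h(x)\,dx\ge d(A(x_1),A(0))\ge d(T_1,T_0)-x_1\eta .
\end{equation}

The operators $T_0$ and $T_1$ commute with $\Pi$ and agree on its kernel. We may therefore compute $d(T_1,T_0)$ on the range of $\Pi$. There the distinct eigenvalues $a_c$ of $T_0$ are more than $(L^2-1)t$ apart, while $\|x_1V\|=\cO(Lt)$. For large $L$, the spectrum of $T_1$ thus splits into groups near the $a_c$, with the same total multiplicities. Integrating the resolvents over $|z-a_c|=L^2t/4$, we see that the corresponding spectral projections satisfy $\|\Pi_c'-\Pi_c\|=\cO(1/L)$. Since $\Pi_c(T_1-a_c)=-x_1\Pi_cV$, we obtain
\begin{equation}\label{5.4}
\begin{split}
d(T_1,T_0)&=\sum_c|(T_1-a_c)\Pi_c'|_1\ge x_1\sum_c|\Pi_cV\Pi_c'\Pi_c|_1\\
&\ge x_1\Big(\sum_c|\Pi_cV\Pi_c|_1-\eta\Big).
\end{split}
\end{equation}

Now let $B$ be conserved to order $K=K_0+n+1$. If $i$ and $j$ lie in different clusters, then $|E_i-E_j|\ge t/C$, because $F$ is Lipschitz on $[1,\infty)$. Hence $B_{ij}=\cO(h^{n+1})$. There are $\cO_E(h^{-2n})$ such pairs, so their contribution to $\Tr(BV)$ is $\cO_E(h)$. Using \eqref{5.2}, we conclude that
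$$
|\Tr(BQ^\chi)|\le\sum_c|\Pi_cV\Pi_c|_1+\eta .
$$
By \eqref{5.3} and \eqref{5.4}, the mean value of $D_h$ on $[0,x_1]$ is at least $|\Tr(BQ^\chi)|-\eta$. Choosing first $E$ and then $L$ large, we arrive at the following statement.

\begin{prop}\label{speed}
For all $N\ge1$ and $\delta>0$ there is $K$ such that, for $h$ small enough and every $B$ conserved to order $K$, there is $x\in[0,h^N]$ with $D_h(x)\ge|\Tr(BQ^\chi)|-\delta$.
\end{prop}

We can now leave the real axis. Let us call $\alpha$ {\it attainable} if, for every $K$, there are operators $B(h)$, conserved to order $K$ for small $h$, such that $\liminf_{h\to0}|\Tr(BQ^\chi)|\ge\alpha$.

Let $\alpha$ be attainable, $\delta'>0$ small and $C_1>1$. Since $2C_1\eps_0$ is admissible when $\eps_0$ is, Propositions \ref{sub}, \ref{upper} and \ref{speed} allow us to apply Lemma \ref{hopf} to $u_h$, for small $h$. We take $r=\eps_0(h)$, $R=C_1r$, $\beta=W_\infty+\delta'$ and a point $x\in[0,h^N]$, with $\alpha-2\delta'$ in place of $\alpha$. Where $W_h(y)<\alpha-\delta$, the positive part in \eqref{hopfineq} is at least $\delta-3\delta'$. We apply Chebyshev's inequality and let $h\to0$, and then $\delta'\to0$ and $C_1\to\infty$. The outcome is the following.

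\begin{prop}\label{lower}
Let $\alpha$ be attainable, $\eps_0$ admissible, $N\ge1$ and $\delta>0$. Then
$$
\limsup_{h\to0}\big|\{\eps\in[h^N,\eps_0(h)];\ W_h(\eps)<\alpha-\delta\}\big|_{\log}\le C_0\,\frac{W_\infty-\alpha}\delta .
$$
\end{prop}

\section{Conserved observables and the Weyl law}

\subsection{Quasimodes on a Diophantine family}

The construction in this subsection is classical \cite{CdV}, \cite{La}, \cite{Po}, and we recall it in the form that we need. Let $\Lambda=\kappa(\T^n\times\Gamma)$ be a Diophantine family.

For $\vartheta\in\R^n$, let $L^2_\vartheta(\T^n)$ be the space of Floquet periodic functions with the orthonormal basis $e_k=(2\pi)^{-n/2}e^{iI_k\cdot\theta/h}$, where $I_k=h(k+\vartheta)$ and $k\in\Z^n$. Let ${\cal S}$ be the class of symbols on $\T^n\times\R^n$ all of whose derivatives are bounded, uniformly in $h$. If $\widehat b(\ell,I)$ are the Fourier coefficients of $b\in{\cal S}$, its Weyl quantization is given by
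\begin{equation}\label{6.1}
\Op(b)e_k=\sum_\ell\widehat b(\ell,I_k+h\ell/2)\,e_{k+\ell}.
\end{equation}

We use the standard quantization of $\kappa$; see \cite{CdV}, \cite{Po}, and \cite[Theorem 2.4]{HiSj04} for the analytic version. It provides $\vartheta=\vartheta(h)$ and a uniformly bounded, compactly microlocalized Fourier integral operator $U:L^2_\vartheta(\T^n)\to L^2(M)$, associated with $\kappa$, with two properties. First, $U^*U=1$ microlocally near $\T^n\times\Gamma$ and $UU^*=1$ microlocally near $\Lambda$. Second, if $X\in\Psi^r$ has the principal symbol $a$, then $U^*XU\in\Op({\cal S})$ has the symbol $a\circ\kappa+\cO(h)$ near $\T^n\times\Gamma$.

Let $\cJ\subset{\cal S}$ consist of the symbols that are $\cO(h^\infty)$ on $\T^n\times\Gamma$, together with all their derivatives. By the composition formula, $\Op(\cJ)$ is a two-sided ideal in $\Op({\cal S})$. We claim that for each $j\ge1$ there is a unitary $V_j\in\Op({\cal S})$ such that
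\begin{equation}\label{6.2}
V_j^*U^*PUV_j=\Op\big(p_j(I;h)+h^jr_j(\theta,I;h)\big)\mod\Op(\cJ),
\end{equation}
with real $p_j,r_j\in{\cal S}$ and $p_j-p_0\in h{\cal S}$.

For $j=1$ we take $V_1=1$. Given \eqref{6.2}, let $f\in C_0^\infty((-1,1))$ be real, even and equal to $1$ near $0$, and put
$$
b=\sum_{\ell\ne0}\frac{1-f(|\ell|^\tau\omega(I)\cdot\ell/\gamma)}{i\,\omega(I)\cdot\ell}\ \widehat r_j(\ell,I)\,e^{i\ell\cdot\theta}.
$$
Each derivative of the quotient grows at most polynomially in $\ell$, so $b$ is a real element of ${\cal S}$. By \eqref{1.5}, $\omega\cdot\partial_\theta b=r_j-\widehat r_j(0,I)$ modulo $\cJ$. Put $V_{j+1}=V_j\exp(-ih^{j-1}\Op(b))$. The additional conjugation changes the symbol in \eqref{6.2} by $-h^j\omega\cdot\partial_\theta b$, modulo $h^{j+1}{\cal S}$. This proves the claim, with $p_{j+1}=p_j+h^j\widehat r_j(0,I)$.

Fix an integer $K$ and consider the $k\in\Z^n$ with ${\rm dist}(I_k,\Gamma)\le\sqrt n\,h$. For these $k$, Taylor's formula and \eqref{6.1} show that $\Op(b)e_k=\cO(h^\infty)$ for all $b\in\cJ$. The cubes of side $h$ centered at these $I_k$ cover $\Gamma$ and lie within $\cO(h)$ of it. Setting $\psi_k=UV_Ke_k$ and $\mu_k=p_K(I_k;h)$, we obtain the following result.

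\begin{prop}\label{quasi}
The functions $\psi_k$ are microlocally concentrated on $\Lambda$, and uniformly in $k$ and $k'$,
$$
(\psi_k|\psi_{k'})=\delta_{kk'}+\cO(h^\infty),\qquad\|(P-\mu_k)\psi_k\|=\cO(h^K),
$$
where $\mu_k=p_0(I_k)+\cO(h)$. If $X\in\Psi^r$ has the principal symbol $a$, then $(X\psi_k|\psi_k)$ is the mean value of $a\circ\kappa(\cdot,I_k)$, up to $\cO(h)$. For continuous $f$, we have $(2\pi h)^n\sum_kf(I_k)\to\int_{\T^n\times\Gamma}f(I)\,d\theta\,dI$.
\end{prop}

\subsection{Proofs of Theorems \ref{T2} and \ref{T1}}

Let $\chi$ be a rational weight and $\lambda=0$. The flow is minimal on each Diophantine torus, so two such tori are equal or disjoint. Hence $\cK$ can be approximated from inside, for the finite measure $p\chi(p)\,dx\,d\xi$, by a finite union $\Lambda$ of pairwise disjoint Diophantine families.

We collect the quasimodes of these families. Those from different families are orthogonal modulo $\cO(h^\infty)$, and their total number is $\cO(h^{-n})$. After a modification of size $\cO(h^\infty)$ we may thus assume that they are orthonormal. Let $\Pi_\Lambda$ be the orthogonal projection onto their span.

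Let $\sigma\in C_0^\infty(\R;[-1,1])$, and on each family let $s$ be a continuous function of the actions, with values in $[-1,1]$. The operator
$$
B=\sum_ks(I_k)(\,\cdot\,|\psi_k)\psi_k+(1-\Pi_\Lambda)\sigma(P)(1-\Pi_\Lambda)
$$
satisfies $\|B\|\le1$ and $\|[P,B]\|=\cO(h^{K-n})$. Since $(\sigma(P)-\sigma(\mu_k))\psi_k=\cO(h^K)$, we also have, in the operator norm,
$$
B=\sigma(P)+\sum_k\big(s(I_k)-\sigma(\mu_k)\big)(\,\cdot\,|\psi_k)\psi_k+\cO(h^{K-n}).
$$
For every $K>n$, Lemma \ref{norms} and Proposition \ref{quasi} give
$$
\Tr(BQ^\chi)\to\int_\Lambda s\,\chi(p)\,q_\infty\,dx\,d\xi+\int_{T^*M\setminus\Lambda}\sigma(p)\chi(p)\,q\,dx\,d\xi .
$$
The right hand side is therefore attainable. We let $\Lambda$ exhaust $\cK$, let $s$ approximate the sign of $q_\infty$, and let $\sigma(p)$ approximate the sign of $q_*$ on $T^*M\setminus\cK$. The right hand side then comes arbitrarily close to $W_*$, and Proposition \ref{lower} gives \eqref{1.10}. This completes the proof of Theorem \ref{T2}.

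\medskip
Under the hypotheses of Theorem \ref{T1} we have $q_*=q_\infty$ almost everywhere in $p^{-1}(J)$. Thus $W_*=W_\infty$ for $0\le\chi\in C_0(J)$ and all $\lambda$. Theorem \ref{T1} now follows from Theorem \ref{T2} and the next lemma.

\begin{lemma}\label{identify}
Assume that for all $0\le\chi\in C_0(J)$, $\lambda\in\R$, $\delta>0$, $N\ge1$ and admissible $\eps_0$, the set of $\eps\in[h^N,\eps_0(h)]$ with $W_h(\eps)<W_\infty-\delta$ has logarithmic measure $o(1)$. Then the Weyl law holds over $J$ for most $\eps$.
\end{lemma}

\begin{proof}
Fix $N$ and $\eps_0$. By \eqref{1.9} and a diagonal argument, there are sets $\cE_h$ with $|\cE_h|_{\log}\to0$, outside of which $W_h(\eps)\to W_\infty$ uniformly, for each rational $\lambda$ and each $\chi$ in a countable dense family. By \eqref{apriori}, the measures $\nu_{h,\eps}$ are locally uniformly bounded and supported in $\{|v|\le CE\}$. Every vague limit $\nu$ of them, along a sequence with $h\to0$ and $\eps\in[h^N,\eps_0(h)]\setminus\cE_h$, therefore satisfies
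$$
\int\chi(E)|v-\lambda|\,d\nu=\int\chi(E)|v-\lambda|\,d\nu_\infty
$$
for all $0\le\chi\in C_0(J)$ and all $\lambda$. Differentiating twice in $\lambda$, in the sense of distributions, we find that $\nu=\nu_\infty$ on $J\times\R$. This implies \eqref{1.6}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Write the two sides of \eqref{1.11} as $\lim\int f\,d\varrho_{h,N}$ and $\int f\,d\varrho_\infty$. The positive measures $\varrho_{h,N}$ on $\R$ are locally uniformly bounded. For an operator $X$ put
\begin{equation}\label{6.3}
\begin{gathered}
X_T=\frac1T\int_0^Te^{itP/h}Xe^{-itP/h}\,dt,\\
\hbox{so that}\quad(X_T)_{ij}=\Big(1+\cO\Big(\frac{T|E_i-E_j|}h\Big)\Big)X_{ij}.
\end{gathered}
\end{equation}
If $X=f(P)Qf(P)$ with a real $f\in C_0^\infty(\R)$, then $X_T$ has the principal symbol $f(p)^2\langle q\rangle_T$, by Egorov's theorem. For $N\ge2$, Lemma \ref{norms} and \eqref{6.3} give
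$$
\limsup_{h\to0}\int f^4\,d\varrho_{h,N}\le\lim_{h\to0}|X_T|_2^2=\int f(p)^4\langle q\rangle_T^2\,dx\,d\xi .
$$
Letting $T\to\infty$, we see that every vague limit $\varrho$ of $\varrho_{h,N}$ satisfies
\begin{equation}\label{6.4}
\varrho\le\varrho_\infty .
\end{equation}

\medskip
\noindent{\it Sufficiency.}
Assume \eqref{1.11}. We have $\Tr f(P)\to\int f(p)$ and $\Tr(f(P)Q)\to\int f(p)q=\int f(p)q_\infty$. Hence \eqref{1.11} remains true for $Q-\lambda$, and we may take $\lambda=0$. Let $0\le\chi_0\in C_0(J)$, let $\chi$ be a rational weight satisfying \eqref{approx}, and let $f\in C_0^\infty(J;[0,1])$ be equal to $1$ on $\supp\chi_0$. We shall show that
$$
\alpha=\int f(p)^2\chi(p)\,|q_\infty|\,dx\,d\xi
$$
is attainable. Since $W_\infty-\alpha=\cO(\delta')$, with $\delta'$ arbitrary, Proposition \ref{lower} then gives the hypothesis of Lemma \ref{identify} for $\chi_0$.

Given $K\ge1$, split the eigenvalues of $P$ in $\supp f$ into blocks, by cutting at all gaps larger than $h^{K+n+1}$. Each block has diameter $\cO(h^{K+1})$. Let $X=f(P)Q^\chi f(P)$, and let $\flat$ denote the block diagonal part. This is an orthogonal projection for the Hilbert--Schmidt norm. By \eqref{entries} and by \eqref{1.11} with $N=K+n+1$,
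$$
\liminf_{h\to0}|X^\flat|_2^2\ge\int f(p)^4\chi(p)^2q_\infty^2\,dx\,d\xi .
$$
By \eqref{6.3}, $|(X_T)^\flat-X^\flat|_2\to0$ for fixed $T$. The theorems of Pythagoras and Egorov now give
$$
\limsup_{h\to0}|X_T-X^\flat|_2^2\le\int f(p)^4\chi(p)^2\big(\langle q\rangle_T^2-q_\infty^2\big)\,dx\,d\xi,
$$
which tends to $0$ as $T\to\infty$.

These operators have rank $\cO(h^{-n})$, so $|X_T-X^\flat|_1\le C|X_T-X^\flat|_2$. Lemma \ref{norms} gives $|X_T|_1\to\int f(p)^2\chi(p)|\langle q\rangle_T|$. Letting $T\to\infty$, we conclude that $|X^\flat|_1\to\alpha$. The block diagonal operator $B=f(P)\,{\rm sgn}(X^\flat)f(P)$ is conserved to order $K$ for small $h$, and $\Tr(BQ^\chi)=|X^\flat|_1$. Thus $\alpha$ is attainable.

\medskip
\noindent{\it Necessity.}
Assume that the Weyl law holds over $J$ for most $\eps$. Fix $N\ge2$, and let $h\to0$ along a sequence for which $\varrho_{h,N}\to\varrho$. We can choose $\eps=\eps(h)\le h^{2N+n+1}$ so that $\nu_{h,\eps}\to\nu_\infty$ on $J\times\R$.

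Let $\chi$ be a rational weight and let $E$ be large. Write $Q^\chi=Y+Z$, where $Z$ consists of the matrix entries with $E_i,E_j\le E$ and $|E_i-E_j|>h^N$. For these entries put $G_{ij}=\sqrt{-1}\,Z_{ij}/(F(E_i)-F(E_j))$, and put $G_{ij}=0$ otherwise. Then $[A(0),G]=iZ$ and $\|G\|\le\|G\|_{\rm HS}=\cO_E(h^{-N-n/2})$. By \eqref{expansion}, in the norm $|\cdot|_2$,
$$
e^{-\eps G}A(i\eps)e^{\eps G}=A(0)-i\eps Y+\cO_E(\eps^2h^{-2N-n})=A(0)-i\eps Y+o(\eps).
$$
Using \eqref{schur}, and then \eqref{entries} and \eqref{expansion}, we obtain
\begin{align*}
(2\pi h)^n\sum_j\frac{|\Im F(z_j)|^2}{\eps^2}&\le|Y|_2^2+o(1)\\
&\le\int_{[2,E]}\chi^2\,d\varrho_{h,N}+\cO(E^{-1/(n+1)})+o(1).
\end{align*}
By \eqref{taylor} and the choice of $\eps$, the lower limit of the left hand side is at least $\int_J\chi^2\,d\varrho_\infty$. Letting $h\to0$ and then $E\to\infty$, we get $\int_J\chi^2\,d\varrho_\infty\le\int\chi^2\,d\varrho$.

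The function $E^{-2n-4}$ is integrable for $\varrho_\infty$, and hence for $\varrho$. By \eqref{approx}, the last inequality therefore extends to all $0\le\chi\in C_0(J)$. Together with \eqref{6.4} it shows that $\varrho=\varrho_\infty$ on $J$. This proves \eqref{1.11}, and the proof of Theorem \ref{T3} is complete.

\section{An application to the Laplacian}

Let $P=-h^2\Delta$, and let $Q$ be multiplication by a real function $q\in C^\infty(M)$. The hypothesis of Theorem \ref{T1} holds with $J=\R$ on the simple analytic surfaces of revolution with non-constant rotation number considered in \cite[section 6]{HiSj08}. Indeed, the isoenergetic condition holds there on almost every torus. By homogeneity it is equivalent to Kolmogorov's condition, which passes to Riemannian products. Products of such surfaces, with each other and with flat tori, thus give examples in every dimension $n\ge2$.

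For the Laplacian, the exceptional values of $\eps$ can be traded for exceptional values of $h$, so that no auxiliary parameter remains. Let $a>0$, $a\ne2$. For $h_0=2^{-l}$ and $h_0/2<h\le h_0$ we have
$$
-h^2\Delta+ih^aq=\Big(\frac h{h_0}\Big)^2\big(-h_0^2\Delta+i\eps q\big),\qquad\eps=h_0^2h^{a-2}.
$$
Here $\eps$ is comparable to $h_0^a$, and $d\eps/\eps=(a-2)\,dh/h$. The set of these $h$ for which $\eps\in\cE_{h_0}$ therefore has logarithmic measure $o(1)$. The measure $\nu_{h,h^a}$ is $(h/h_0)^n$ times the image of $\nu_{h_0,\eps}$ under $(E,v)\mapsto((h/h_0)^2E,v)$. This operation preserves $\nu_\infty$, since $p$ and $q_\infty$ are homogeneous of degrees $2$ and $0$. We obtain the following result, in which ${\cal L}$ is the normalized Liouville measure on $S^*M$.

\begin{prop}
Let the geodesic flow satisfy the hypothesis of Theorem {\rm\ref{T1}} with $J=\R$, and let $a\ne2$. Assume either that $a\ge1$, or that $a>0$ and $M$, its metric and $q$ are analytic. There is a set ${\cal H}\subset(0,1]$, of Lebesgue density one at $0$, such that the eigenvalues $z_j$ of $-h^2\Delta+ih^aq$ satisfy
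$$
\lim_{{\cal H}\ni h\to0}\frac{\#\{j;\ \Re z_j\le E,\ v_1\le h^{-a}\Im z_j\le v_2\}}{\#\{j;\ \Re z_j\le E\}}={\cal L}\{v_1\le q_\infty\le v_2\},
$$
whenever $E>0$ and ${\cal L}\{q_\infty=v_1\}={\cal L}\{q_\infty=v_2\}=0$.
\end{prop}

\Remark
The strength $h^{2/3}$, which lies just outside the range of \cite{HiSj08}, is included here. It is the one that occurs for the resonances of convex obstacles, which motivated that paper. We do not treat the obstacle problem itself.

\Remark
Some hypothesis beyond complete integrability is needed, as we see from an example in the spirit of Guillemin and Uribe \cite{GuUr}. On the round sphere $S^2\subset\R^3$, take $P=-h^2\Delta+h(x_1^2-x_2^2)$ and $Q=2x_1x_2$. With $\zeta=x_1+ix_2$, the operator $P+i\eps Q$ is the value at $\theta=0$ of
$$
H_\theta=-h^2\Delta+\tfrac12(h+\eps)e^{2i\theta}\zeta^2+\tfrac12(h-\eps)e^{-2i\theta}\overline\zeta^{\,2}.
$$
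For $C$ large, the traces of $(H_\theta+C)^{-l}$, $l\ge2$, are holomorphic in $\theta$ on any given disc. By rotation invariance they are constant for real $\theta$. They determine the spectrum, which is therefore independent of $\theta\in{\bf C}$. For $0<\eps<h$, a suitable imaginary $\theta$ makes $H_\theta$ selfadjoint. The spectrum of $P+i\eps Q$ is thus real for all these $\eps$, although the average $q_\infty$ of $2x_1x_2$ is nonzero on almost every great circle. The Weyl law fails, and by Theorem \ref{T3} so does \eqref{1.11}.

\appendix
\section{Commutator estimates in the analytic case}

Here we construct the operator $G$ of Lemma \ref{conj} in the analytic case. We use majorant series, as in Nelson's theory of analytic vectors \cite{Ne}.

Let $(f_1,\dots,f_d):M\to\R^d$ be an analytic embedding \cite{Gr}. The gradients $X_i=\nabla f_i$ span every tangent space. Introduce the symmetric operators
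$$
Y_i=f_i,\qquad Y_{d+i}=\frac h{\sqrt{-1}}\Big(X_i+\frac12{\rm div}X_i\Big),\qquad1\le i\le d,
$$
the elliptic operator $L=1+\sum_{j>d}Y_j^2$, its inverse $R\in\Psi^{-2}$, and the derivations $\delta_jB=h^{-1}[Y_j,B]$. For $B\in\Psi^r$ and $s\in\Z$, define the formal series
$$
N_s^r(B)(\rho)=\sum_{k\ge0}\frac{\rho^k}{k!}\ \sup_h\ \max_{j_1,\dots,j_k}\|\delta_{j_1}\cdots\delta_{j_k}B\|_{H^{s+r}\to H^s},
$$
with semiclassical Sobolev norms. Let $\cA^r$ be the set of $B\in\Psi^r$ for which each $N^r_s(B)$ has a positive radius of convergence. Writing $\ll$ for coefficientwise domination, we have by Leibniz' rule
\begin{equation}\label{A1}
N_s^{r+r'}(BB')\ll N_s^r(B)\,N_{s+r}^{r'}(B'),\qquad N_s^r(\delta_jB)\ll\partial_\rho N_s^r(B).
\end{equation}
In particular, $\cA^r\cA^{r'}\subset\cA^{r+r'}$.

Every $h$-differential operator of order $r$ with uniformly bounded holomorphic coefficients belongs to $\cA^r$. Indeed, in a chart, $\delta_j$ acts on the vector of coefficients as a first order differential system, whose own coefficients are holomorphic and bounded uniformly in $h$. Cauchy's inequalities on $k$ nested neighborhoods then give the bound $C^{k+1}k!$ after $k$ steps.

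Also $R\in\cA^{-2}$. To see this, apply $\delta_{j_1}\cdots\delta_{j_k}$ to $LR=1$, and solve for the term in which all derivations fall on $R$. If $c$ is the constant term of $N_s^{-2}(R)$, an induction on $k$ gives
$$
N_s^{-2}(R)\ll\frac{c}{1-c\,\big(N^2_{s-2}(L)(\rho)-N^2_{s-2}(L)(0)\big)} .
$$

Let ${\cal B}\subset\cA^0$ be the algebra generated by $1$ and the selfadjoint operators $f_i$, $R$ and $RY_{d+i}R$. For $G\in{\cal B}$ there is a finite representation
\begin{equation}\label{A2}
h^{-1}[G,B]=\sum_lA_l\,(\delta_{j_l}B)\,A_l',\qquad A_l,A_l'\in\cA^0\hbox{ independent of }B .
\end{equation}
This is clear for $G=f_i$. For the other generators it follows from
$$
h^{-1}[R,B]=-\sum_{j>d}\big(RY_j(\delta_jB)R+R(\delta_jB)Y_jR\big),
$$
$$
[RY_jR,B]=[R,B]Y_jR+R[Y_j,B]R+RY_j[R,B],
$$
and it passes to products by Leibniz' rule.

By \eqref{A1} and \eqref{A2}, $N_0^0(h^{-1}[G,B])\ll\phi\,\partial_\rho N_0^0(B)$, where the series $\phi=\sum_lN_0^0(A_l)N_0^0(A_l')$ is convergent. Iterating and using Cauchy's inequalities once more, we get for $B\in\cA^0$,
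\begin{equation}\label{A3}
\|(h^{-1}{\rm ad}_G)^kB\|\le\big((\phi\,\partial_\rho)^kN_0^0(B)\big)(0)\le C^{k+1}k!,\qquad k\ge0 .
\end{equation}

We shall take $G=R^mG'R^m$ with $G'\in{\cal B}$. Then $G$ is a linear combination of words in the $Y_j$ and $R$, each of total order $\le-4m$. The derivation $h^{-1}[P,\cdot\,]$ sends a letter of order $r$ into $\cA^{r+m}$. For $Y_j$ the result is an analytic differential operator, and for $R$ it is $-R\,h^{-1}[P,L]R$. Hence $h^{-1}[P,G]\in\cA^0$, and likewise $h^{-1}[Q,G]\in\cA^0$.

It remains to choose $G'$. Let $y_i$ and $r_0=(1+\sum y_i^2)^{-1}$ be the principal symbols of $Y_{d+i}$ and $R$. The principal symbols of the generators define a map
$$
\Phi=(f_1,\dots,f_d,\ r_0,\ y_1r_0^2,\dots,y_dr_0^2):T^*M\to\R^{2d+1}.
$$
It has bounded image, and it is a proper embedding into the half-space $\{r_0>0\}$. Given a real $g_0\in C_0^\infty(T^*M)$, we can therefore write $g_0=r_0^{2m}\,\Theta\circ\Phi$ with a real $\Theta\in C_0^\infty(\R^{2d+1})$.

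Approximate $\Theta$ by a real polynomial $\Theta_1$, in the $C^1$ norm on a cube containing the image of $\Phi$. Let $G'$ be the symmetrization of $\Theta_1$ evaluated at the generators. Then $G$ is selfadjoint, with the principal symbol $g=r_0^{2m}\,\Theta_1\circ\Phi$. Since $H_p(r_0^{2m})$ and $r_0^{2m}H_p\Phi$ are bounded, $\sup|H_p(g-g_0)|$ can be made arbitrarily small. We have proved the following result.

\begin{prop}\label{app}
In the analytic case, let $g_0\in C_0^\infty(T^*M)$ be real and let $\delta>0$. There is a selfadjoint $G\in\Psi^{-4m}$, whose principal symbol $g$ satisfies $\sup|H_p(g-g_0)|\le\delta$, such that \eqref{A3} holds for $B=h^{-1}[P,G]$ and $B=h^{-1}[Q,G]$, with $C$ independent of $h$ and $k$.
\end{prop}

\end{document}
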